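\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\n}{\nabla}
\newcommand{\one}{\mathbf 1}
\newcommand{\Per}{\operatorname{Per}}
\newcommand{\bm}{\bar m}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Optimal resource distributions for logistic diffusive equations: sharp fragmentation rate and regularity in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the resource distributions that maximise the total population size in the logistic-diffusive model, under pointwise and volume constraints. Mazari, Nadin and Privat showed that they are characteristic functions and that, in a cube, their perimeter grows at least like $\mu^{-1/2}$ as the diffusivity $\mu$ tends to zero. They conjectured that this rate is optimal. We prove the conjecture: in every dimension $d$, in every $C^2$ domain or orthotope, and for every $\mu>0$, the perimeter of any optimal set is comparable to $\max(1,\mu^{-1/2})$. For $d\geq2$ we also prove that, inside the domain, the boundary of an optimal set is smooth outside a closed set of zero $(d-2)$-dimensional Hausdorff measure. Under the volume constraint, regularity was known only in the plane. Both results come from a capacitary estimate for the level sets of the switching function, which is uniform in $\mu$.
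\end{abstract}

\section{Introduction}
A limited amount of resources is to be placed in a habitat so that the population it sustains at equilibrium is as large as possible. By \cite{MNP}, the best strategy is to saturate some set and to leave the rest of the habitat empty, and this set must be very fragmented when the population diffuses slowly. We describe these optimal sets. The model is recalled in Section~\ref{S:model} and the results are stated in Section~\ref{S:results}. They are of two kinds.
\begin{itemize}
\item We upgrade the \emph{bang-bang property} to a regularity theorem in every dimension: optimal sets have finite perimeter, and their boundary is smooth outside a small singular set.
\item We determine the \emph{exact fragmentation rate}. This is our main result. It gives an upper bound that matches the lower bound of \cite{MNP}, for every maximiser and every diffusivity.
\end{itemize}

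\subsection{Model and statement of the problems}\label{S:model}
\paragraph{The optimisation problem.}
Throughout, $\Omega\subset\R^d$ is a bounded connected open set which either has a $C^2$ boundary or is an orthotope. Given $\mu>0$ and $0\leq m\leq1$, $m\not\equiv0$, let $\theta_{m,\mu}$ be the unique positive solution (see \cite{CC}) of
\begin{equation}\label{LDE}
\mu\Delta\theta+\theta(m-\theta)=0\ \text{ in }\Omega,\qquad \partial_\nu\theta=0\ \text{ on }\partial\Omega .
\end{equation}
We fix $m_0\in(0,|\Omega|)$ and consider
\begin{equation}\label{P}\tag{$P_\mu$}
\max_{m\in\mathcal M(\Omega)}F_\mu(m),\qquad F_\mu(m)=\int_\Omega\theta_{m,\mu},\qquad
\mathcal M(\Omega)=\Big\{0\leq m\leq1,\ \int_\Omega m=m_0\Big\}.
\end{equation}
Maximisers exist by the direct method. We write $\Per(E;U)$ for the perimeter of $E$ in the open set $U$, so that $\|\one_E\|_{BV(\Omega)}=|E|+\Per(E;\Omega)$. We set
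\[
\bm=m_0/|\Omega|,\qquad \ell=\min(1,\sqrt\mu).
\]
Unless otherwise stated, $C$ denotes positive constants that depend only on $\Omega$ and $m_0$. In particular they depend neither on $\mu$ nor on the maximiser.

\paragraph{The properties under consideration.}
Our starting point is the following result.

\medskip\noindent\textbf{Theorem} \cite[Theorems 1 and 3]{MNP}\textbf{.} \emph{If $\Omega$ is of class $C^2$, every solution of \eqref{P} is the characteristic function of a measurable set. If $\Omega=(0,1)^d$, every solution $m^*_\mu$ satisfies $\|m^*_\mu\|_{BV(\Omega)}\geq C^{-1}\mu^{-1/2}$ for small $\mu$.}

\medskip\noindent It raises two questions.
\begin{enumerate}
\item \textsf{How regular is an optimal set?} The theorem does not exclude an infinite perimeter.
\item \textsf{Is $\mu^{-1/2}$ the true rate?} This is conjectured in \cite{MNP}. Constructing competitors of perimeter $O(\mu^{-1/2})$ does not settle the question. Indeed $F_\mu$ is weakly continuous, so almost optimal sets can have arbitrarily large perimeter.
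\end{enumerate}

\subsection{Main results}\label{S:results}
\subsubsection{From the bang-bang property to regularity}
\begin{theorem}\label{T:reg}
Let $d\geq2$, $\mu>0$, and let $m^*$ solve \eqref{P}. Then $m^*=\one_E$ a.e., where $E$ is an open set of finite perimeter. There is a relatively closed set $\Sigma\subset\Omega\cap\partial E$ such that $(\Omega\cap\partial E)\setminus\Sigma$ is a $C^\infty$ hypersurface and
\[
\mathcal H^{d-2}(\Sigma)=0 .
\]
If $d=2$, then $\Sigma=\emptyset$, and the curvature of $\partial E$ is at most $C/\ell$ at every point at distance at least $\ell$ from $\partial\Omega$.
\end{theorem}

\begin{remark}[Comparison with the results of \cite{FMP}]
Ferreri, Mazari-Fouquer and Prunier treat a class of equations and criteria that is wider than ours. For the volume-constrained problem, they prove that the measure-theoretic boundary of $E$ is a finite union of $C^{2,\gamma}$ curves when $d=2$. For $d\geq3$, their theorem concerns only the penalised problem, in which a multiple of $\int m$ is subtracted from the criterion, and it gives a singular set of dimension at most $d-2$. Theorem~\ref{T:reg} covers the constrained problem in every dimension. A non-constant solution of the penalised problem solves \eqref{P} for its own volume, so for \eqref{LDE} the conclusion $\mathcal H^{d-2}(\Sigma)=0$ also improves the penalised result.
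\end{remark}

The same method applies to the more general criteria of \cite[Theorem 2]{MNP}.

\begin{theorem}\label{T:j}
Let $d\geq2$, $\mu>0$ and $j\in C^2([0,1])$ with $j'>0$. Any maximiser of $\int_\Omega j(\theta_{m,\mu})$ over $\mathcal M(\Omega)$ is the characteristic function of an open set $E$ of finite perimeter. Outside a relatively closed $\mathcal H^{d-2}$-null set, $\Omega\cap\partial E$ is a $C^{1,\alpha}$ hypersurface for all $\alpha<1$, and a $C^\infty$ hypersurface if $j\in C^\infty$.
\end{theorem}

\subsubsection{The exact fragmentation rate}
\begin{theorem}\label{T:rate}
Let $d\geq1$. There is $C=C(\Omega,m_0)$ such that, for every $\mu>0$ and every solution $\one_E$ of \eqref{P},
\begin{equation}\label{rate}
\boxed{\ \frac1C\max\Big(1,\frac1{\sqrt\mu}\Big)\leq\Per(E;\Omega)\leq C\max\Big(1,\frac1{\sqrt\mu}\Big).\ }
\end{equation}
Moreover:
\begin{itemize}
\item[(i)] $\Per(E;\Omega\cap B_r(x))\leq Cr^d/\ell$ for all $x\in\overline\Omega$ and $r\geq\ell$;
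\item[(ii)] if $d\geq2$, then $\theta_{\one_E,\mu}\geq1/C$ in $\Omega$, and $|E\cap B_r(x)|\geq r^d/C$ for all $x\in\overline\Omega$ and $C\ell\leq r\leq1$.
\end{itemize}
\end{theorem}

The new part of \eqref{rate} is the upper bound. Item (ii) says that an optimal distribution leaves no empty ball of radius much larger than $\sqrt\mu$.

\begin{remark}[Sketch of the proof]
After rescaling by $\ell$, we have $E=\{v>0\}$, where $v$ is a normalised logarithm of the switching function. An exact expansion of the criterion shows that every small admissible perturbation $h$ satisfies
\[
\|h\|_{(H^1)'}^2\leq C\Big(\int|v||h|+\|h\|_{L^1}^2\Big).
\]
We apply this to a perturbation that fills or empties a part $S$ of $\{|v|\leq t\}$ of small capacity, and we restore the volume elsewhere at a quadratic cost. The outcome is $|S|\leq Ct\operatorname{cap}(S)$. This estimate controls both the perimeter and the singular set. The constants are independent of $\mu$ thanks to the lower bound on $\theta$ in (ii). When $d=1$ points have positive capacity, and we use another argument, given in the appendix.
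\end{remark}

\subsection{Bibliographical comments on \eqref{P}}
\paragraph{Bang-bang property and fragmentation.}
The problem is due to Lou \cite{Lou}, and the first order conditions are derived in \cite{Ding}. Partial bang-bang results were obtained in \cite{NY,MNP1} before \cite{MNP}. Mazari and Ruiz-Balet \cite{MRB} proved that the $BV$ norm of maximisers blows up in a cube as $\mu\to0$, and Heo and Kim \cite{HK} extended this to general domains.

In dimension one, Nadin \cite{Nadin} studied the penalised problem with a penalisation parameter in $(1,3)$. He proved that maximisers are $BV$, built quasi-maximisers with about $\mu^{-1/2}$ jumps, and showed that maximisers are periodic along a sequence of diffusivities. Heo and Lee \cite{HL} characterised the one-dimensional maximisers for small total resources. We know of no earlier upper bound on the rate for $d\geq2$, nor of one valid for all $m_0$ and $\mu$ for $d=1$. For $d\geq3$, even the finiteness of the perimeter appears to be new.

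\paragraph{Origin of the tools.}
The positivity of the second derivative at high frequencies was discovered in \cite{MNP}. The logarithmic change of unknown, the reduction to an unstable free boundary problem, and the use of local second order conditions in this setting are found in \cite{FMP}. The exclusion of planar singularities through a divergent integral in the second variation goes back to Monneau and Weiss \cite{MW}, see also \cite{CKT}. The approximation by harmonic quadratic polynomials is used as in \cite{ASW}. Deducing a perimeter bound from the measure of a strip is a classical idea of Caffarelli \cite{Caf}. In optimal control, the bound $|\{|v|\leq t\}|\leq Ct$ is usually an assumption, see for instance \cite{CWW}. Finally, Proposition~\ref{P:low} exploits the unboundedness of $\int\theta/\int m$ for $d\geq2$ \cite{IK,HK2}, and the appendix uses a gradient inequality of Bai, He and Li \cite{BHL}.

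\section{Proofs of Theorems \ref{T:reg} and \ref{T:j}}
\subsection{Rescaling and optimality conditions}\label{S:opt}
In this subsection $d\geq1$. Set $D=\ell^{-1}\Omega$ and $\kappa=\ell^2/\mu\in(0,1]$. Either $\kappa=1$, or $D=\Omega$. The state $\theta=\theta_m$ now solves
\begin{equation}\label{state}
\Delta\theta+\kappa\theta(m-\theta)=0\ \text{ in }D,
\end{equation}
and we maximise $F(m)=\int\theta_m$ over $\mathcal M=\{0\leq m\leq1,\ \int m=\bm|D|\}$. By default, integrals and norms are taken over $D$, and equations carry Neumann conditions. Recall that $0<\theta\leq1$ and that every bounded non-negative weak subsolution of \eqref{state} lies below $\theta$. Integrating \eqref{state}, and \eqref{state} divided by $\theta$, gives
\begin{equation}\label{mass}
\int m\theta=\int\theta^2,\qquad \int\theta\geq\int m=\bm|D|.
\end{equation}

The following facts are obtained by scaling from $\Omega$, and are uniform in $\ell\leq1$. Two points $x,y\in D$ are joined in $D$ by a path of length at most $C|x-y|$. For $x\in\overline D$ and $r\leq1/\ell$, the set $D\cap B_r(x)$ contains a ball of radius $r/C$. The Gagliardo--Nirenberg and Poincar\'e inequalities give
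\begin{align}
\|z\|_{L^2}^2&\leq\e\|\n z\|_{L^2}^2+C_\e\|z\|_{L^1}^2&&\text{for all }\e>0,\label{GN}\\
\|u\|_{L^1}&\leq C\ell^{-1}\|\n u\|_{L^1}&&\text{if }|\{u=0\}|\geq\min(\bm,1-\bm)|D|.\label{Poinc}
\end{align}

\paragraph{The adjoint state.}
Let $m\in\mathcal M$ and $A=-\kappa^{-1}\Delta+2\theta-m$. Since $A\theta=\theta^2>0$, the operator $A$ has a positive inverse. Set
\[
p=A^{-1}1,\qquad\phi=\theta p,\qquad w=\log\theta,
\]
\[
\mathcal Lz=\theta^{-1}A(\theta z)=-\kappa^{-1}(\Delta z+2\n w\cdot\n z)+\theta z .
\]
As $A$ is symmetric,
\begin{equation}\label{adj}
\int\phi\,\mathcal Lz=\int\theta z,\qquad\text{and in particular}\qquad\int\theta(1-\phi)=0 .
\end{equation}

\begin{lemma}\label{L:grad}
For every $m\in\mathcal M$ we have $p\geq1/2$ and, for $u\in\{\theta,p\}$, $x\in\overline D$ and $s<\infty$,
\[
\|\n\log u\|_{C^{0,1/2}(D)}\leq C\kappa,\qquad\|\n^2\log u\|_{L^s(D\cap B_1(x))}\leq C_s\kappa .
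\]
\end{lemma}
\begin{proof}
Since $p>0$, we have $-\kappa^{-1}\Delta p+2p\geq1$, hence $p\geq1/2$. Therefore both functions are positive solutions of an equation $\Delta u=\kappa Vu$ with $|V|\leq3$. If $\kappa=1$, we apply the local Harnack and $W^{2,s}$ estimates for the Neumann problem. They are uniform because $D$ is a dilation of $\Omega$ by a factor at least $1$; for an orthotope one uses even reflections. If $\kappa<1$, then $D=\Omega$, and the global estimates give $\|\n u\|_{W^{1,s}}\leq C_s\kappa\max u\leq C_s\kappa\min u$.
\end{proof}

\begin{lemma}[Exact expansion]\label{L:exp}
Let $m,m+h\in\mathcal M$ and $z=\log(\theta_{m+h}/\theta_m)$. Then
\begin{gather}
h=\mathcal Lz-\kappa^{-1}|\n z|^2+\theta(e^z-1-z),\label{hz}\\
F(m+h)-F(m)=\int\phi h+\kappa^{-1}\int\phi|\n z|^2+\int\theta(1-\phi)(e^z-1-z).\label{exp}
\end{gather}
\end{lemma}
\begin{proof}
Equation \eqref{state} reads $m=-\kappa^{-1}(\Delta w+|\n w|^2)+e^w$. Subtracting it from the same equation for $w+z$ gives \eqref{hz}. Multiply \eqref{hz} by $\phi$, use \eqref{adj}, and compare with $F(m+h)-F(m)=\int\theta z+\int\theta(e^z-1-z)$.
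\end{proof}

\paragraph{Optimality conditions.}
From now on $m$ is a maximiser. The G\^ateaux derivative of $F$ at $m$ is $h\mapsto\int\phi h$ \cite{Ding}. Hence there is $c\in[\min\phi,\max\phi]$ such that $m=1$ a.e.\ on $\{\phi>c\}$ and $m=0$ a.e.\ on $\{\phi<c\}$. If $m+h\in\mathcal M$, then $\int\phi h=\int(\phi-c)h=-\int|\phi-c||h|$, and \eqref{exp} yields
\begin{equation}\label{opt}
\kappa^{-1}\int\phi|\n z|^2+\int\theta(1-\phi)(e^z-1-z)\leq\int|\phi-c||h| .
\end{equation}
We define
\[
v=\kappa^{-1}\log(\phi/c).
\]
Adding the equations for $\log\theta$ and $\log p$, we obtain
\begin{equation}\label{eqv}
-\Delta v=2m+g,\qquad g=\kappa^{-1}\big(|\n\log\theta|^2+|\n\log p|^2\big)-3\theta+\frac1p .
\end{equation}
By Lemma~\ref{L:grad},
\begin{equation}\label{vg}
\|\n v\|_{C^{0,1/2}}+\|g\|_{C^{0,1/2}}\leq C .
\end{equation}

\subsection{A uniform lower bound on the optimal state}
In the rest of this section $d\geq2$.

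\begin{proposition}\label{P:low}
There is $\theta_0=\theta_0(\Omega,m_0)>0$ such that $\theta\geq\theta_0$ in $D$.
\end{proposition}
\begin{proof}
By \eqref{mass}, $\max\theta\geq\bm$. So if $\ell$ is bounded below, the claim follows from Lemma~\ref{L:grad}. We may thus assume that $\ell$ is small, and in particular that $\kappa=1$.

\emph{Step 1: an isolated patch sustains a large population.} Let $\rho=2d$, $\sigma=|x|^2/\rho^2$, $\psi=\rho^{-2}(1+\sigma)^{-d/2}$, and let $B$ be the ball $\{\sigma<d\}$. We compute
\[
\Delta\psi=\frac{d(2\sigma-d)}{\rho^2(1+\sigma)^2}\,\psi .
\]
Thus $\Delta\psi\geq-\psi/4$ everywhere. Outside $B$ we have $\Delta\psi\geq\rho^{-2}(1+\sigma)^{-1}\psi\geq\psi^2$, because $d\geq2$. Let $\psi_R=(\psi-\psi|_{|x|=R})_+$. For large $R$ we have $\psi/2\leq\psi_R\leq1/2$ in $B$, and therefore
\[
\Delta\psi_R+\psi_R(\one_B-\psi_R)\geq0\quad\text{weakly in }\R^d .
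\]
Since $\psi\notin L^1(\R^d)$, we can fix $R=R(d,\bm)$ such that, in addition, $\int_{\R^d}\psi_R>|B|/\bm+1$.

\emph{Step 2: resources can be removed at a bounded cost.} By \eqref{mass}, $\int\theta^2\geq F(m)^2/|D|\geq\bm F(m)\geq\bm^2|D|$. So $s=|B|/\int\theta^2$ is less than $1$ for small $\ell$, and $sF(m)\leq|B|/\bm$. Set $m_1=m(1-s\theta)$. Then $\int m_1=\int m-|B|$ by \eqref{mass}. Moreover $\underline\theta=(1-s)\theta$ satisfies
\[
\Delta\underline\theta+\underline\theta(m_1-\underline\theta)=s(1-s)\theta^2(1-m)\geq0 .
\]

\emph{Step 3: comparison.} Let $B_R(x_0)\subset D$. There is $m_2\in\mathcal M$ with $m_2\geq\max(m_1,\one_{x_0+B})$. Both $\underline\theta$ and $\psi_R(\cdot-x_0)$ are subsolutions for $m_2$, whence
\[
F(m)\geq F(m_2)\geq(1-s)F(m)+\int_{\R^d}\psi_R-\int_{B_R(x_0)}\theta>F(m)+1-\int_{B_R(x_0)}\theta .
\]
So $\int_{B_R(x_0)}\theta>1$. For small $\ell$, every point of $D$ lies within distance $CR$ of such a ball. We conclude with the bound $|\n\log\theta|\leq C$.
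\end{proof}

We have $\mathcal L(p/\theta)=1/\theta$ and $\mathcal L1=\theta$. The maximum principle then gives $1\leq p/\theta\leq\theta_0^{-2}$, so that $\theta_0^2\leq\phi\leq\theta_0^{-2}$. It follows that
\begin{equation}\label{phi}
\phi\geq C^{-1},\qquad|\phi-c|\leq C\kappa|v|,\qquad|1-\phi|\leq C\kappa .
\end{equation}
For the last bound when $\kappa<1$, note that $D=\Omega$, that $|\n\phi|\leq C\kappa$, and that $1-\phi$ vanishes somewhere by \eqref{adj}.

\subsection{The capacitary estimate}
\begin{lemma}\label{L:key}
There is $\e_1=\e_1(\Omega,m_0)>0$ such that, if $m+h\in\mathcal M$ and $\|h\|_{L^1}\leq\e_1$, then for all $\xi\in H^1(D)$,
\begin{equation}\label{key}
\Big(\int h\xi\Big)^2\leq C\Big(\int|v||h|+\|h\|_{L^1}^2\Big)\|\xi\|_{H^1}^2 .
\end{equation}
\end{lemma}
\begin{proof}
Let $\tilde\theta=\theta_{m+h}=\theta e^z$ and $y=e^z-1$. The two state equations give
\[
-\kappa^{-1}\operatorname{div}(\theta^2\n y)+\theta^2\tilde\theta y=\theta\tilde\theta h .
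\]
Testing with approximations of $\operatorname{sign}(y)$, we get
\begin{equation}\label{kato}
\theta_0^3\int e^z|e^z-1|\leq\int\theta^2\tilde\theta|y|\leq\|h\|_{L^1}.
\end{equation}
We know that $z\leq-\log\theta_0$, that $|\n z|\leq C$, and that $z\geq\log\bm$ at a maximum point of $\tilde\theta$. If $z$ took the value $\log\bm-1$, the left-hand side of \eqref{kato} would be at least $1/C$. For small $\e_1$ this is excluded, and since $D$ is connected we get $|z|\leq C$. Then \eqref{kato} gives $\|z\|_{L^1}\leq C\|h\|_{L^1}$, and $0\leq e^z-1-z\leq Cz^2$.

From \eqref{opt} and \eqref{phi} we obtain
\[
\kappa^{-2}\|\n z\|_{L^2}^2\leq C\int|v||h|+C\|z\|_{L^2}^2 .
\]
We absorb the last term by means of \eqref{GN}, which yields
\[
\kappa^{-2}\|\n z\|_{L^2}^2+\|z\|_{L^2}^2\leq C\Big(\int|v||h|+\|h\|_{L^1}^2\Big).
\]
Finally, \eqref{hz} reads $h=-\kappa^{-1}(\Delta z+\n(2w+z)\cdot\n z)+\theta(e^z-1)$, and $|\n(2w+z)|\leq C$. Hence $|\int h\xi|\leq C(\kappa^{-1}\|\n z\|_{L^2}+\|z\|_{L^2})\|\xi\|_{H^1}$, and \eqref{key} follows.
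\end{proof}

The next lemma deals with the volume constraint. It provides mass that can be moved at a small cost and on which $\xi$ is small.

\begin{lemma}\label{L:comp}
There are $\e_2,\delta>0$, depending only on $\Omega$ and $m_0$, with the following property. If $\xi\geq0$, $\|\xi\|_{H^1}\leq\e_2$ and $0<s\leq1$, then the set $T_s=\{|v|\leq s,\ \xi<1/2\}$ satisfies
\[
\int_{T_s}m\geq\delta s\qquad\text{and}\qquad\int_{T_s}(1-m)\geq\delta s .
\]
\end{lemma}
\begin{proof}
Let $I=\int_{T_s}m$ and $u=(\min(v_+/s,1)-2\xi)_+$. Considering in turn the cases $\xi\geq1/2$, $v>s$ and $v<-s$, we see that
\[
m\leq u+2\xi+m\one_{T_s}.
\]
The function $u$ vanishes on $\{m<1\}$, which has measure at least $(1-\bm)|D|$. Since $m=1$ on $\{v>0\}$, we also have $|\n u|\leq Cs^{-1}m\one_{T_s}+2|\n\xi|$. As $d\geq2$, we have $1\leq\ell^{-1}\leq C|D|^{1/2}$. Thus \eqref{Poinc} gives
\[
\bm|D|\leq C\ell^{-1}\Big(\frac Is+\e_2|D|^{1/2}\Big)+2\e_2|D|^{1/2}+I\leq C|D|^{1/2}\frac Is+C\e_2|D| .
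\]
For small $\e_2$ this yields $I\geq C^{-1}|D|^{1/2}s\geq\delta s$. For the second bound, replace $(m,v,\bm)$ by $(1-m,-v,1-\bm)$.
\end{proof}

\begin{proposition}\label{P:cap}
There is $\e_0=\e_0(\Omega,m_0)>0$ such that, for all $t>0$ and all $\xi\in H^1(D)$ with $\|\xi\|_{H^1}\leq\e_0$,
\begin{equation}\label{cap}
\big|\{|v|\leq t\}\cap\{\xi\geq1\}\big|\leq Ct\,\|\xi\|_{H^1}^2 .
\end{equation}
\end{proposition}
\begin{proof}
We may assume $\xi\geq0$. Let $S=\{|v|\leq t,\ \xi\geq1\}$ and $M=\int_S(1-m)$, and assume $M>0$. We have $M\leq\e_0^2$. We take $\e_0\leq\e_2$ so small that $s=M/\delta\leq1$ and $2M\leq\e_1$. By Lemma~\ref{L:comp} there is a function $k$ with $0\leq k\leq m\one_{T_s}$ and $\int k=M$. Set
\[
h=(1-m)\one_S-k .
\]
The sets $S$ and $T_s$ are disjoint, so $m+h\in\mathcal M$. Moreover
\[
\int h\xi\geq\frac M2,\qquad\int|v||h|\leq tM+\frac{M^2}\delta,\qquad\|h\|_{L^1}=2M .
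\]
Lemma~\ref{L:key} gives $M^2\leq C(tM+M^2)\|\xi\|_{H^1}^2$. If $C\e_0^2\leq1/2$, we deduce $M\leq2Ct\|\xi\|_{H^1}^2$. Exchanging the roles of $m$ and $1-m$ gives the same bound for $\int_Sm$. Adding the two bounds proves \eqref{cap}.
\end{proof}

\subsection{Proof of Theorem \ref{T:reg}}
\paragraph{Finite perimeter.}
Points have zero capacity when $d\geq2$. So there are $r_0>0$ and $\xi\in C_c^\infty(\R^d)$ with $\xi\geq1$ on $B_{r_0}$ and $\|\xi\|_{H^1(\R^d)}\leq\e_0$. Applying \eqref{cap} to translates of $\xi$, we find
\begin{equation}\label{strip}
\big|\{|v|\leq t\}\cap B_r(x)\big|\leq Ct\,r^d\qquad\text{for all }t>0,\ r\geq1,\ x\in\overline D .
\end{equation}
In particular $|\{v=0\}|=0$, so $m=\one_E$ a.e.\ for the open set $E=\{v>0\}$. The functions $\min(v_+/t,1)$ converge to $\one_E$ in $L^1$ as $t\to0$. By lower semicontinuity, for every open set $U\subset D$,
\begin{equation}\label{lsc}
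\Per(E;U)\leq\liminf_{t\to0}\frac1t\int_{U\cap\{0<v<t\}}|\n v| .
\end{equation}
Together with \eqref{vg} and \eqref{strip}, this gives
\begin{equation}\label{per}
\Per(E;D\cap B_r(x))\leq Cr^d\qquad\text{for all }r\geq1,\ x\in\overline D .
\end{equation}

\paragraph{The singular set.}
Let $\Sigma=D\cap\partial E\cap\{\n v=0\}$. It is $\mathcal H^{d-2}$-null by the next lemma, in which constants may depend on all the data.

\begin{lemma}\label{L:sing}
Let $U\subset\R^d$ be open, $d\geq2$, and let $v\in C^1(U)$ with $\Delta v\in L^\infty(U)$. Assume that \eqref{cap} holds for all $t>0$ and all $\xi\in C_c^\infty(U)$ of small enough $H^1$ norm. Then $\mathcal H^{d-2}(\{v=0,\ \n v=0\})=0$.
\end{lemma}
\begin{proof}
Let $K$ be a compact subset of $\{v=0,\ \n v=0\}$, and let $K_r$ be its open $r$-neighbourhood. As in \eqref{strip}, there is $r_1>0$ with
\begin{equation}\label{strip2}
|\{|v|\leq t\}\cap K_{r_1}|\leq Ct\qquad\text{for all }t>0.
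\end{equation}
Inequality \eqref{lsc} holds for $E=\{v>0\}$.

\emph{Step 1: a dichotomy.} Since $\Delta v$ is bounded, $\n^2v$ is locally in $BMO$. For $x\in K$ and small $r$, let $H$ be the trace-free part of the average of $\n^2v$ over $B_r(x)$. Then $|H|\leq C\log(1/r)$. The John--Nirenberg and Morrey inequalities, together with $v(x)=0$ and $\n v(x)=0$, give
\[
|\n v(x+y)-Hy|\leq Cr,\qquad\big|v(x+y)-\tfrac12Hy\cdot y\big|\leq Cr^2\qquad\text{for }|y|\leq r.
\]
In particular, near $K$,
\begin{equation}\label{loglip}
|\n v|\leq C\omega(\operatorname{dist}(\cdot,K)),\qquad\omega(r)=r\log(1/r).
\end{equation}
Non-zero trace-free quadratic forms change sign. So if $|H|$ exceeds a large constant, both $\{v>0\}$ and $\{v<0\}$ fill a fixed proportion of $B_r(x)$. By the relative isoperimetric inequality, every such ball therefore satisfies
\[
\text{(a)}\ \ |v|\leq Cr^2\text{ in }B_r(x),\qquad\text{or}\qquad\text{(b)}\ \ \Per(E;B_r(x))\geq r^{d-1}/C .
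\]

\emph{Step 2: counting.} For $r=2^{-k}$ with $k\geq k_0$ large, take a maximal family of disjoint balls of radius $r$ centred on $K$. Let $a_kr^{2-d}$ and $b_kr^{2-d}$ be the numbers of these balls that satisfy (a) and (b) respectively. The doubled balls cover $K$, so
\begin{equation}\label{haus}
\mathcal H^{d-2}(K)\leq C\liminf_{k\to\infty}(a_k+b_k).
\end{equation}
By disjointness,
\begin{equation}\label{ab}
a_k\leq Cr^{-2}\big|\{|v|\leq Cr^2\}\cap K_r\big|,\qquad b_k\leq Cr^{-1}\Per(E;K_r).
\end{equation}
Thus $(a_k)$ is bounded, by \eqref{strip2}. Next, \eqref{lsc} and Fatou's lemma give
\[
\sum_{k\geq k_0}\frac{b_k}k\leq C\sum_{k\geq k_0}\frac{\Per(E;K_{2^{-k}})}{\omega(2^{-k})}
\leq C\liminf_{t\to0}\frac1t\int_{\{0<v<t\}}|\n v|\sum_{k\geq k_0}\frac{\one_{K_{2^{-k}}}}{\omega(2^{-k})}.
\]
The last sum vanishes outside $K_{2^{-k_0}}$, and inside it is at most $C/\omega(\operatorname{dist}(\cdot,K))$. By \eqref{loglip} and \eqref{strip2}, the right-hand side is finite. Since $\sum1/k=\infty$, we obtain $\liminf b_k=0$.

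\emph{Step 3: conclusion.} By \eqref{haus}, $\mathcal H^{d-2}(K)<\infty$. Hence $K$ has zero $H^1$-capacity. This is \cite[Section 4.7.2]{EG} for $d\geq3$, and $K$ is a finite set for $d=2$. So for every small $\e$ there is $\xi\in C_c^\infty(U)$ with $\xi\geq1$ near $K$ and $\|\xi\|_{H^1}\leq\e$. By \eqref{cap} and \eqref{ab}, $a_k\leq C\e^2$ for large $k$. Thus $a_k\to0$, and \eqref{haus} gives $\mathcal H^{d-2}(K)=0$.
\end{proof}

\paragraph{Smoothness outside $\Sigma$.}
We use the partial hodograph transform \cite{KN}. Let $x_0\in(D\cap\partial E)\setminus\Sigma$, and choose coordinates in which $\partial_dv(x_0)=|\n v(x_0)|>0$. Set $q=\kappa^{-1}(w-w(x_0))$. Then $\theta=\theta(x_0)e^{\kappa q}$ and $p=ce^{\kappa v}/\theta$. So, by \eqref{state} and \eqref{eqv}, $\Delta v$ and $\Delta q$ are smooth functions of $(m,v,q,\n v,\n q)$.

Near $x_0$ we use the coordinates $y=(x_1,\dots,x_{d-1},v(x))$, and we write $x_d=X(y)$ and $q=Q(y)$. The pair $Z=(X,Q)$ belongs to $W^{2,s}$ for all $s<\infty$. The Laplacian becomes
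\[
\Delta_x=a^{ij}\partial_{y_iy_j}+(\Delta v)\,\partial_{y_d},\qquad a^{ij}=\n_xy_i\cdot\n_xy_j,
\]
where $(a^{ij})$ is an elliptic matrix that depends smoothly on $\n X$. Applying this formula to $x_d$ and to $q$, we get a system
\[
a^{ij}(\n X)\,\partial_{ij}Z=\mathcal G\big(\one_{\{y_d>0\}},y_d,Z,\n Z\big)
\]
with $\mathcal G$ smooth. Its leading part is diagonal with continuous coefficients, and it is invariant under translations in $y'=(y_1,\dots,y_{d-1})$. Difference quotients in $y'$ and interior $W^{2,s}$ estimates show, by induction on $|\alpha|$, that $\partial_{y'}^\alpha Z\in W^{2,s}_{\rm loc}$ for all $\alpha$ and $s$. Hence $X(\cdot,0)$ is of class $C^\infty$. Its graph is $\partial E$ near $x_0$.

\paragraph{The planar case.}
If $d=2$, then $\mathcal H^0(\Sigma)=0$ means that $\Sigma=\emptyset$. We claim that $|\n v(x_0)|\geq1/C$ whenever $v(x_0)=0$ and $B_1(x_0)\subset D$.

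Otherwise, after translations, there are maximisers, for possibly different values of $\mu$, whose functions $v_n$ satisfy $v_n(0)=0$ and $\n v_n(0)\to0$. By \eqref{eqv} and \eqref{vg}, a subsequence converges in $C^1(B_1)$ to a function $v_\infty$ with bounded Laplacian. For fixed $t$ and large $n$ we have $\{|v_\infty|\leq t\}\subset\{|v_n|\leq2t\}$, so $v_\infty$ satisfies \eqref{cap}. Since $v_\infty$ and $\n v_\infty$ vanish at $0$, this contradicts Lemma~\ref{L:sing}.

By the claim, Lemma~\ref{L:grad} and $c\geq\theta_0^2$, all the estimates of the previous paragraph are uniform in $\mu$ at such points. So the curvature of $\partial E$ is at most $C$ there. Scaling back to $\Omega$ completes the proof.\qed

\subsection{Proof of Theorem \ref{T:j}}
Here constants may depend on $\mu$, on $j$ and on the maximiser. We now take $p=A^{-1}(j'(\theta))$ and $\phi=\theta p$. The functions $\theta$ and $p$ are positive on $\overline D$ and belong to $W^{2,s}(D)$ for all $s<\infty$. So Proposition~\ref{P:low} is not needed, and the first two bounds in \eqref{phi} hold.

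Identity \eqref{adj} becomes $\int\phi\,\mathcal Lz=\int j'(\theta)\theta z$. Consequently \eqref{exp} and \eqref{opt} hold for the new criterion, with $\theta(1-\phi)(e^z-1-z)$ replaced by
\[
j(\theta e^z)-j(\theta)-j'(\theta)\theta z-\phi\theta(e^z-1-z).
\]
This quantity is $O(z^2)$ for bounded $z$, which is all that the proof of Lemma~\ref{L:key} uses. In \eqref{eqv}, the term $1/p$ becomes $j'(\theta)/p$, so $\Delta v$ is still bounded. Lemma~\ref{L:comp}, Proposition~\ref{P:cap}, estimate \eqref{per} and Lemma~\ref{L:sing} therefore apply unchanged. The regular part is $C^{1,\alpha}$ by the implicit function theorem, and the hodograph argument applies if $j\in C^\infty$.\qed

\section{Proof of Theorem \ref{T:rate}}
We work in the rescaled variables of Section~\ref{S:opt}. Returning to $\Omega$ multiplies perimeters by $\ell^{d-1}$, and $\ell^{d-1}|D|=|\Omega|/\ell$. So \eqref{rate} is equivalent to
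\[
C^{-1}|D|\leq\Per(E;D)\leq C|D| .
\]

\paragraph{The upper bounds.}
Item (i) is the rescaled form of \eqref{per}. This estimate was proved above for $d\geq2$, and it is proved in Appendix~\ref{A:1d} for $d=1$. Taking a ball that contains the domain gives the upper bound in \eqref{rate}.

\paragraph{The lower bound.}
On $D\setminus E$ we have $\Delta\theta=\kappa\theta^2$. The Gauss--Green formula, the Neumann condition and Lemma~\ref{L:grad} give
\begin{equation}\label{gauss}
\int_{D\setminus E}\theta^2=\kappa^{-1}\int_{D\setminus E}\Delta\theta\leq\kappa^{-1}\|\n\theta\|_{L^\infty}\Per(E;D)\leq C\Per(E;D).
\end{equation}
If $d\geq2$, the left-hand side is at least $\theta_0^2(1-\bm)|D|$ by Proposition~\ref{P:low}, which proves the lower bound.

If $d=1$, we use \cite[Lemma 2]{MRB}, which states that $\liminf_{\mu\to0}\max_{\mathcal M(\Omega)}F_\mu>m_0$. For small $\mu$ it yields
\[
C^{-1}|D|\leq\int(\theta-m)\leq\int_{D\setminus E}\theta\leq|D|^{1/2}\Big(\int_{D\setminus E}\theta^2\Big)^{1/2},
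\]
and we conclude by \eqref{gauss}. For the remaining values of $\mu$, $|D|$ is bounded and $\Per(E;D)\geq1$.

\paragraph{Proof of (ii).}
The bound on $\theta$ is Proposition~\ref{P:low}. Let $x\in\overline D$ and $r\leq1/\ell$. Choose a cut-off function $0\leq\eta\leq1$ supported in $B_r(x)$, with $\eta=1$ on $B_{r/2}(x)$ and $|\n\eta|\leq C/r$. Testing \eqref{state} with $\eta$, we find
\[
|E\cap B_r(x)|\geq\int m\theta\eta=\int\theta^2\eta+\kappa^{-1}\int\n\theta\cdot\n\eta\geq C^{-1}r^d-Cr^{d-1}.
\]
The right-hand side is at least $r^d/(2C)$ when $r\geq2C^2$.\qed

\section{Conclusion: remaining questions}
Theorem~\ref{T:rate} settles the order of magnitude of the perimeter. We do not know whether $\sqrt\mu\Per(E;\Omega)$ converges as $\mu\to0$. Nor do we know whether (i) has a matching local lower bound. Item (ii) rules out large empty regions, but it does not rule out large saturated ones.

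We do not claim that Theorem~\ref{T:reg} is optimal for $d\geq3$. The model equation $-\Delta u=\one_{\{u>0\}}$ has stable point singularities in $\R^3$ \cite{ASW}. This suggests that $\Sigma$ may be non-empty and that the best bound is $\dim_{\mathcal H}\Sigma\leq d-3$. We have proved neither statement. The smoothness of $\partial E$ at points of $\partial\Omega$ is also left open, although the perimeter estimates hold up to the boundary.

\appendix
\section{Proof of \eqref{per} in dimension one}\label{A:1d}
Here $D=(0,\Lambda)$, and $m=\one_E$ by \cite[Theorem 1]{MNP}. We use only the results of Section~\ref{S:opt}; no uniform lower bound on $\theta$ is needed.

\paragraph{Estimates on the Green function.}
As observed in \cite{BHL},
\begin{equation}\label{bhl}
(w')^2\leq\tfrac23\kappa\theta .
\end{equation}
Indeed, the derivative of $(\theta')^2-\frac23\kappa\theta^3$ is $-2\kappa m\theta\theta'$. So this function is non-increasing on each component of $\{\theta'>0\}$, and it is negative at the left endpoint. The set $\{\theta'<0\}$ is treated symmetrically.

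Let $\psi_-$ and $\psi_+$ be positive solutions of $\mathcal L\psi=0$, that is $(\theta^2\psi')'=\kappa\theta^3\psi$, with $\psi_-'(0)=0$ and $\psi_+'(\Lambda)=0$. The first is increasing and the second is decreasing. Put $k_-=\psi_-'/\psi_-$, $k_+=-\psi_+'/\psi_+$ and $k=k_-+k_+$. We claim that
\begin{equation}\label{kk}
\tfrac12|w'|\leq k\leq C\kappa .
\end{equation}
We have $k_-(0)=0$ and $k_-'=\kappa\theta-k_-^2-2w'k_-$, with $|w'|\leq1$. This gives $k_-\leq3$ if $\kappa=1$. If $\kappa<1$, then $\Lambda=|\Omega|$ and Gronwall's lemma gives $k_-\leq C\kappa$. Next, since $w''=\kappa(\theta-m)-(w')^2$, the function $f=k_--w'/2$ satisfies $f(0)=0$ and, by \eqref{bhl},
\[
f'+f(f+3w')=\tfrac\kappa2(\theta+m)-\tfrac34(w')^2\geq0 .
\]
So $k_-\geq w'/2$. Symmetrically, $-w'/2\leq k_+\leq C\kappa$. As $k_\pm\geq0$, \eqref{kk} follows.

The solution of $\mathcal LG(\cdot,y)=\delta_y$ is
\[
G(x,y)=\frac\kappa W\,\theta(y)^2\,\psi_-(\min(x,y))\,\psi_+(\max(x,y)),
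\]
where $W=\theta^2k\psi_-\psi_+$ is constant. Thus $G(x,y)\leq G(y,y)=\kappa/k(y)$ and, by \eqref{kk},
\begin{equation}\label{G1}
|\partial_yG(x,y)|\leq\big(2|w'(y)|+k(y)\big)G(x,y)\leq5k(y)G(x,y)\leq5\kappa .
\end{equation}
We have $\mathcal L(z^2)=2z\mathcal Lz-2\kappa^{-1}(z')^2-\theta z^2$. Taking $z=G(\cdot,y)$ and using \eqref{adj}, we get $\int\theta\phi\,G(\cdot,y)^2\leq2\phi(y)G(y,y)$. Hence
\begin{equation}\label{G2}
\int\theta\phi\,\big(\partial_yG(\cdot,y)\big)^2\leq50\kappa k(y)\phi(y)\leq C\kappa^2\phi(y).
\end{equation}

\paragraph{Translating a short interval.}
\begin{lemma}\label{L:1d}
Let $(a,b)$ be a component of $\{v\neq0\}$, with $0<a<b<\Lambda$ and $l=b-a\leq1$. Assume that $v$ has the opposite sign immediately to the right of $b$. Then the mean value $\bar g$ of $g$ over $(a,b)$ satisfies
\[
\bar g\geq-Cl\ \text{ if $v>0$ in $(a,b)$},\qquad\bar g\leq-2+Cl\ \text{ if $v<0$ in $(a,b)$}.
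\]
\end{lemma}
\begin{proof}
Let $h_\e=\pm(\one_{(b,b+\e)}-\one_{(a,a+\e)})$, where $\pm$ is the sign of $v$ in $(a,b)$. For small $\e$ we have $m+h_\e\in\mathcal M$, and $h_\e/\e\to\pm(\delta_b-\delta_a)$ in $(H^1)'$. In dimension one $H^1$ is an algebra, so the implicit function theorem applies to \eqref{state} with $(\theta,m)\in H^1\times(H^1)'$. It shows that $\e^{-1}\log(\theta_{m+h_\e}/\theta)\to\pm z$ in $H^1$, where
\[
z=G(\cdot,b)-G(\cdot,a)=\int_a^b\partial_yG(\cdot,y)\,dy .
\]
At $a$ and $b$ we have $\phi=c$ and $\phi'=c\kappa v'$. Dividing \eqref{opt} by $\e^2$ and letting $\e\to0$, we obtain
\begin{equation}\label{second}
\kappa^{-1}\int_a^b\phi(z')^2-\frac12\int\theta\phi z^2\leq\frac{c\kappa}2\big(|v'(a)|+|v'(b)|\big).
\end{equation}
On $(a,b)$ we have $|\phi-c|\leq Ccl$ by Lemma~\ref{L:grad}. So \eqref{G1} and \eqref{G2} give $|z|\leq5\kappa l$ and $\int\theta\phi z^2\leq Cc\kappa^2l^2$. Furthermore $z'(a^+)=k_-(a)z(a)+\kappa$, and $z''=\kappa\theta z-2w'z'$ in $(a,b)$. Hence $|z'-\kappa|\leq C\kappa l$ in $(a,b)$.

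The left-hand side of \eqref{second} is therefore at least $c\kappa l(1-Cl)$. We obtain
\[
\mp\int_a^bv''=|v'(a)|+|v'(b)|\geq2l(1-Cl).
\]
By \eqref{eqv}, $-v''=2+g$ where $v>0$ and $v''=-g$ where $v<0$. The lemma follows.
\end{proof}

\paragraph{Conclusion.}
By \eqref{vg}, we can fix $r_0=r_0(\Omega,m_0)\leq1$ such that $g$ oscillates by at most $1$ on intervals of length $r_0$, and such that $Cr_0<1/2$ for the constant of Lemma~\ref{L:1d}. Let $I\subset D$ be an open interval of length at most $r_0$. Then either $g\leq-1/2$ on $I$, or $g\geq-3/2$ on $I$.

Assume that $g\leq-1/2$ on $I$. Almost everywhere on $I\cap\{v=0\}$ we have $v''=0$, so that $m=-g/2>0$ and thus $m=1$. Hence $I\setminus E=I\cap\{v<0\}$ up to a null set.

Suppose that $I\cap\{v<0\}$ has at least three components, and let $(b,b')$ be one that lies between two others. On it $v''=-g\geq1/2$, and $v(b)=v(b')=0$, so $v'(b)<0$. Therefore $b$ is the right endpoint of a component $(a,b)$ of $\{v>0\}$. This component lies in $I$, because $v$ is negative at some point of $I$ to the left of $b$. Lemma~\ref{L:1d} gives $\bar g>-1/2$ on $(a,b)$, which is a contradiction. So there are at most two components, and $\Per(E;I)\leq4$.

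If $g\geq-3/2$ on $I$, we exchange the two phases. Now $m=-g/2<1$, and thus $m=0$, a.e.\ on $I\cap\{v=0\}$. Also $v''\leq-1/2$ on $I\cap\{v>0\}$. The second case of Lemma~\ref{L:1d} shows in the same way that $I\cap\{v>0\}$ has at most two components, so again $\Per(E;I)\leq4$.

Covering $D\cap B_r(x)$ by at most $Cr$ such intervals proves \eqref{per}.\qed

\end{document}
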